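\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[X]{}
\newtheorem{remark}[X]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ab}{\bar{\mathbb{A}}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\Qcm}{\mathbb{Q}^{\mathrm{cm}}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tors}{\mathsf{Tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
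\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title{Gerbes and Ad\`elic Torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne proved that there exist morphisms of gerbes with the local properties
expected of the reduction of CM-motives modulo $p$, and that their
equivalence classes form a principal homogeneous space for the inverse limit
of the class groups of the CM-fields. We give a short proof. Compactness and
duality for tori reduce the theorem to two cohomology groups of a character
module. Shapiro's lemma computes both, and the one remaining obstruction is
evaluated on a conic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $w$ be a prime of $\Qal$ over $p$, with residue field $\mathbb{F}$.
Reduction at $w$ should define a tensor functor from CM-motives over $\Qal$
to abelian motives over $\mathbb{F}$, and hence a morphism, in the opposite
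direction, between their gerbes of fibre functors. This morphism should be
bound by a known injection
\[
\rho\colon P\to S
\]
of the Weil-number protorus into the Serre protorus, and it should be
compatible with the \'etale, crystalline, and real realizations. Without
assuming any conjecture on algebraic cycles, Milne (2003, Theorem 7.2) proved
that such morphisms of gerbes exist, and that their equivalence classes form
a principal homogeneous space for $\varprojlim C(K)$, the limit under the
norm maps of the ideal class groups of the CM-fields. In this paper we give a
simpler proof of his theorem (Theorem \ref{main} below).

As Milne showed, the theorem is a statement about torsors under $T=S/P$. The
realizations define a $T$-torsor $Y$ over the ad\`eles, and one has to find
the torsors over $\Q$ that become isomorphic to $Y$. The difficulty is that a
torsor under a protorus is not determined by the isomorphism classes of its
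algebraic quotients. The original proof meets it by computing a series of
groups $\varprojlim^1$, attached to the units, ideals, and id\`eles of
CM-fields and of their decomposition fields, together with the cohomology of
the algebraic quotients of $S$ and $P$. We avoid these computations by making
the isomorphism with $Y$ part of the data. The resulting objects have no
automorphisms, and at each finite level they form a compact space, so we can
pass directly to the limit.

This is done in \S1, for any protorus with countable character group $X$ on
which complex conjugation acts as $-1$. There is an obstruction to existence
in the dual of $H^1(\Q,X)$ and, under a local hypothesis, the solutions are
permuted simply transitively by the dual of $H^2(\Q,X)$.

In \S2 we compute these groups for $T=S/P$. Dividing by $P$ changes neither
of them, because the Weil numbers of weight zero form a $\Q$-vector space.
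The first comes from a one-dimensional torus, and the second is dual to
$\varprojlim C(K)$.

In \S3 we show that the obstruction vanishes. This amounts to the fact that a
quaternion algebra over $\Q$ can be ramified exactly at $p$ and $\infty$.

In \S4 we translate the result into the language of gerbes.

The closest earlier work is Milne 2003, which builds on Langlands and
Rapoport 1987 and takes its existence statement at finite level from there.
In Milne 2009 the existence of the torsor, in the form of a fibre functor, is
proved with the help of the description of the crystalline realization in
Wintenberger 1991. Here we need to know only the slopes of that realization.
A proof of the Hodge conjecture for CM abelian varieties has recently been
announced (OpenAI 2026). By Milne 2003, \S7, that conjecture yields one
morphism of the required kind, but it does not give the classification, and
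we make no use of it. Our arithmetic inputs are textbook class field theory,
chiefly Tate--Nakayama duality for \emph{algebraic} tori. We take the
definitions from Milne 2003 but quote none of its lemmas. Its companion
theorem on the uniqueness of the source gerbe alone (6.3) is neither needed
nor treated here. Borrowed ideas are recorded in the notes to each section.

\subsection*{Notations and conventions}

We regard $\Qal$ as a subfield of $\mathbb{C}$, and write
$\Gamma=\Gal(\Qal/\Q)$ and $\iota\in\Gamma$ for complex conjugation. For each
prime $l\le\infty$ we fix a decomposition group $\Gamma_l\subset\Gamma$,
taking $\Gamma_p$ to be that of $w$ and $\Gamma_\infty=\langle\iota\rangle$.
For a number field $K\subset\Qal$, we put $\Gamma_K=\Gal(\Qal/K)$.

Let $\Qtr$ be the field of totally real algebraic numbers. Then
$\Qcm=\Qtr[\sqrt{-1}]$ is the union of the CM-fields. Put
\[
\Gamma^+=\Gal(\Qal/\Qtr),\qquad H=\Gal(\Qal/\Qcm),\qquad G=\Gamma/H .
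\]
Thus $\Gamma^+=H\rtimes\langle\iota\rangle$, and $\iota$ is central in $G$.
The set of CM-fields in $\Qal$ that are finite and Galois over $\Q$ is
denoted by $\cF$. It is cofinal among all CM-fields.

The ad\`ele ring of $\Q$ is $\A=\A_f\times\R=\A_f^p\times\Q_p\times\R$, and
$\Ab=\A\otimes\Qal$. Galois modules are discrete. Cochains on, and characters
of, profinite groups are continuous. For a torsion abelian group $A$, we let
$A^*=\Hom(A,\Q/\Z)$. Torsors and gerbes are for the fpqc topology, and
$\approx$ means ``is isomorphic to''.

\section{Rational structures on ad\`elic torsors}

Let $T$ be a protorus over $\Q$ with character group $X$. Throughout this
section we assume that \emph{$X$ is countable and $\iota$ acts on it as
$-1$}. We write $X$ as an increasing union of finitely generated
$\Gamma$-submodules $X_n$, so that $T=\varprojlim T_n$ with each $T_n$ a
torus.

\subsection{Review of class field theory}

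Let $\cC=\Ab^\times/(\Qal)^\times$ be the direct limit of the id\`ele class
groups. The invariant map identifies $H^2(\Gamma,\cC)$ with $\Q/\Z$. Put
\[
\cC(T)=\Hom_\Gamma(X,\cC).
\]
It receives a map from $T(\A)=\Hom_\Gamma(X,\Ab^\times)$. When $T$ is a
torus, $\cC(T)$ is topologized by means of the id\`ele class group of a
splitting field. In general we give $\cC(T)=\varprojlim\cC(T_n)$ the limit
topology. We use three standard results.

\begin{plain}\label{TN}
(Tate--Nakayama duality; Milne 2006, I, 4.7.) Let $T$ be a torus. The cup
products
\[
H^r(\Gamma,\Hom(X,\cC))\times H^{2-r}(\Gamma,X)\to H^2(\Gamma,\cC)=\Q/\Z
\]
identify $H^1(\Gamma,\Hom(X,\cC))$ with $H^1(\Gamma,X)^*$. They identify the
completion of $\cC(T)$, relative to its open subgroups of finite index, with
$H^2(\Gamma,X)^*$.
\end{plain}

\begin{plain}\label{fin}
(Platonov and Rapinchuk 1994, Theorem 5.5 and \S6.3.) For an anisotropic
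torus $T$, the group $T(\A)/T(\Q)$ is compact. Its index in $\cC(T)$, which
is the order of the Tate--Shafarevich group of $T$, is finite.
\end{plain}

\begin{plain}\label{idele}
(Tate 1967, \S7.) An element of $H^2(\Gamma,\Ab^\times)$ is zero if its
restriction to $\Gamma_l$ is zero for all $l\le\infty$.
\end{plain}

\begin{lemma}\label{compact}
The group $\cC(T)$ is compact, and the sequence
\[
T(\R)\longrightarrow\cC(T)\xrightarrow{\;c\,\mapsto\,H^2(c)\;}
H^2(\Gamma,X)^*\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Suppose first that $T$ is a torus. Because $\iota$ acts as $-1$, it is
anisotropic and $T(\R)$ is a product of circles. By (\ref{fin}), $\cC(T)$ is
compact and contains $T(\A)/T(\Q)$ as an open subgroup. Modulo the image of
$T(\R)$, this subgroup is a compact quotient of the totally disconnected
group $T(\A_f)$. Hence the cokernel of $T(\R)\to\cC(T)$ is profinite. As
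$T(\R)$ is connected, this cokernel is the completion in (\ref{TN}).

The general case follows, because inverse limits of exact sequences of
compact groups are exact and $H^2(\Gamma,X)=\varinjlim H^2(\Gamma,X_n)$.
\end{proof}

\subsection{Rational structures}

By an \emph{ad\`elic $T$-torsor} we mean a $T$-torsor $Y$ over $\A$ that is
trivial over $\A_f^p$. A \emph{rational structure} on $Y$ is a pair
$(Z,\varphi)$, where $Z$ is a $T$-torsor over $\Q$ and
$\varphi\colon Z_\A\to Y$ is an isomorphism of torsors. Since
$T(\Q)\to T(\A)$ is injective, there is at most one isomorphism between two
rational structures. Let $\Str(Y)$ be the set of their isomorphism classes.
The automorphism group $T(\A)$ of $Y$ acts on it, and
\begin{equation}\label{orbits}
\Str(Y)/T(\A)=\{\text{$T$-torsors $Z$ over $\Q$ with }Z_\A\approx Y\}/\!\approx .
\end{equation}

\begin{proposition}\label{str}
To each ad\`elic $T$-torsor $Y$ is attached an element
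$o(Y)\in H^1(\Gamma,X)^*$, functorial in $T$, which vanishes if and only if
$\Str(Y)$ is nonempty. When it vanishes, $\Str(Y)$ is a principal homogeneous
space for $\cC(T)$, and $T(\A)$ acts through $T(\A)\to\cC(T)$.
\end{proposition}

\begin{proof}
Suppose first that $T$ is a torus. By Hilbert's Theorem 90, $Y$ has a point
in $\A\otimes L$ for any number field $L$ splitting $T$. Therefore
\[
\Omega=Y(\Ab)/T(\Qal)
\]
is a principal homogeneous space for $T(\Ab)/T(\Qal)=\Hom(X,\cC)$, with a
compatible action of $\Gamma$. Let $o(Y)$ be its class in
$H^1(\Gamma,\Hom(X,\cC))=H^1(\Gamma,X)^*$. Then $o(Y)=0$ if and only if
$\Omega^\Gamma$ is nonempty, in which case $\Omega^\Gamma$ is a principal
homogeneous space for $\cC(T)$.

It remains to identify $\Omega^\Gamma$ with $\Str(Y)$. A rational structure
$(Z,\varphi)$ gives the $\Gamma$-stable orbit $\varphi(Z(\Qal))$. Conversely,
if the orbit of $y\in Y(\Ab)$ is stable, then $\sigma y=yt_\sigma$ for a
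cocycle $(t_\sigma)$ with values in $T(\Qal)$. The torsor $Z$ over $\Q$
defined by this cocycle has a point $z\in Z(\Qal)$ with
$\sigma z=zt_\sigma$, and the isomorphism $z\mapsto y$ descends to an
isomorphism $Z_\A\to Y$. These constructions are mutually inverse.

In the general case, let $Y_n$ be the $T_n$-torsor obtained from $Y$. The
elements $o(Y_n)$ are compatible, and so define
\[
o(Y)\in\varprojlim H^1(\Gamma,X_n)^*=H^1(\Gamma,X)^*.
\]
Moreover,
\[
\Str(Y)=\varprojlim\Str(Y_n).
\]
Indeed, given a compatible family of classes $(Z_n,\varphi_n)$, there are
\emph{unique} maps of torsors $Z_{n+1}\to Z_n$ respecting the $\varphi_n$.
The affine scheme $Z=\varprojlim Z_n$ is nonempty, and
$Z\times T\to Z\times Z$ is a limit of isomorphisms. Thus $Z$ is a
$T$-torsor, and $(Z,\varprojlim\varphi_n)$ is the only rational structure on
$Y$, up to isomorphism, giving the family.

If $o(Y)\ne0$, then some $\Str(Y_n)$ is empty. If $o(Y)=0$, then each
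$\Str(Y_n)$ is a principal homogeneous space for the compact group
$\cC(T_n)$. An inverse limit of nonempty compact Hausdorff spaces is
nonempty, and so $\Str(Y)$ is a principal homogeneous space for
$\varprojlim\cC(T_n)=\cC(T)$.
\end{proof}

\begin{corollary}\label{class}
Assume that $H^2(\Gamma_l,X)=0$ for all finite $l$. If $o(Y)=0$, then the
isomorphism classes of $T$-torsors $Z$ over $\Q$ with $Z_\A\approx Y$ form a
principal homogeneous space for $H^2(\Gamma,X)^*$. In particular, the classes
of torsors having an ad\`elic point are in bijection with $H^2(\Gamma,X)^*$,
functorially in $T$.
\end{corollary}

\begin{proof}
We also have $H^2(\Gamma_\infty,X)=X^\iota/(1+\iota)X=0$. Hence, by
(\ref{idele}), every $\Gamma$-homomorphism $X\to\Ab^\times$ induces the zero
map on $H^2(\Gamma,-)$. This says that $T(\A)$ maps to zero in
$H^2(\Gamma,X)^*$. As $T(\A)\supset T(\R)$, Lemma \ref{compact} shows that
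the cokernel of $T(\A)\to\cC(T)$ is $H^2(\Gamma,X)^*$. Now apply Proposition
\ref{str} and (\ref{orbits}). For the last statement, take $Y$ to be trivial.
\end{proof}

\paragraph{Notes.}
For tori, Proposition \ref{str} restates the usual cohomology sequence of
$T(\Qal)\to T(\Ab)\to\Hom(X,\cC)$; cf.\ the appendices of Kottwitz and
Shelstad 1999. The use of Tate--Nakayama theory to construct global gerbes
from local data goes back to Langlands and Rapoport 1987, \S2; see also
Kottwitz 2014 and Iakovenko 2022. The compactness in (\ref{fin}) is used in
Milne 2003, 1.5, to show that a map between $\varprojlim^1$ groups is
surjective.

\section{The characters of $S/P$}

\subsection{The Serre and Weil-number protori}

The characters of $S$ are the locally constant functions $f\colon G\to\Z$
for which $f(\sigma)+f(\iota\sigma)$ is a constant, called the weight of $f$.
The Galois action is $(\tau f)(\sigma)=f(\tau^{-1}\sigma)$. Let
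$M\subset X^*(S)$ be the submodule of functions of weight zero.

Let $W(p^n)$ be the group of algebraic numbers $\pi$ that are units outside
$p$ and whose conjugates all have absolute value $p^{nm/2}$ for some integer
$m$, the weight of $\pi$. Such numbers lie in $\Qcm$. The character group of
$P$ is $W=\varinjlim W(p^n)$, where $W(p^n)\to W(p^{nk})$ is
$\pi\mapsto\pi^k$. Let $W_0\subset W$ be the submodule of weight zero. The
\emph{slope function} of $\pi\in W(p^n)$ is
\[
s_\pi(\sigma)=\ord_w(\sigma^{-1}\pi)/\ord_w(p^n),\qquad\sigma\in G.
\]
It satisfies $s_\pi(\sigma)+s_\pi(\iota\sigma)=m$, and it is right invariant
under the image $D$ of $\Gamma_p$ in $G$. By Kronecker's theorem on roots of
unity, $\pi\mapsto s_\pi$ is injective on $W$.

The homomorphism $\rho\colon P\to S$ is defined as follows. Let
$f\in X^*(S)$ factor through $\Gal(K/\Q)$, $K\in\cF$. Let $\alpha\in K$
generate a positive power of the prime ideal at $w$, and let $p^n$ be its
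norm. Then $\rho^*f$ is the class of
$\prod_{\sigma\in\Gal(K/\Q)}\sigma(\alpha)^{f(\sigma)}\in W(p^n)$. On taking
valuations, we find that
\begin{equation}\label{ST}
s_{\rho^*f}(\sigma)=\text{the average of $f$ over the coset }\sigma D .
\end{equation}
In particular, $\rho^*$ preserves weights. From now on,
\[
X=\operatorname{Ker}(\rho^*)\subset M,
\]
and $T=S/\rho(P)$ is the protorus with character group $X$. It satisfies the
assumptions of \S1.

\begin{lemma}\label{krasner}
For every finite $l$, $\Gamma_l\cap\Gamma^+=1$. Hence
$\Gamma_l\times\langle\iota\rangle$ embeds in $G$.
\end{lemma}

\begin{proof}
Let $k=\Q_l[t]/(g)$ be a finite extension of $\Q_l$, with $g$ monic of degree
$d$. By weak approximation, there is a monic $g_1\in\Q[t]$ of degree $d$ that
is close to $g$ over $\Q_l$ and close to $(t-1)\cdots(t-d)$ over $\R$. Its
roots are totally real, and by Krasner's lemma one of them generates $k$ over
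$\Q_l$. Thus $\Q_l\cdot\Qtr$ is algebraically closed.
\end{proof}

\begin{lemma}\label{div}
The map $\rho^*$ is surjective, so that $\rho$ is injective and
\[
0\to X\to M\to W_0\to0
\]
is exact. Moreover, $W_0$ is a $\Q$-vector space, and $W_0^\Gamma=0$.
\end{lemma}

\begin{proof}
Let $\pi$ be a Weil number of weight $m$. By Lemma \ref{krasner}, we can
choose $K\in\cF$ containing $\pi$ and so large that the image $D_K$ of $D$ in
$\Gal(K/\Q)$ does not contain $\iota$ and $|D_K|\,s_\pi$ takes integer
values. The cosets of $D_K$ then fall into pairs
$\{\sigma D_K,\iota\sigma D_K\}$. On one coset $\sigma D_K$ of each pair,
choose an integer-valued $f$ with average $s_\pi(\sigma)$. Extend it to the
other by $f(\iota\tau)=m-f(\tau)$. Then $\rho^*f=\pi$ by (\ref{ST}).

The group $W_0$ is torsion-free because $\pi\mapsto s_\pi$ is injective. It
is divisible because a $\pi\in W(p^n)$ of weight zero also belongs to
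$W(p^{nk})$, where it represents a $k$th root of its original class. Finally,
$\iota$ acts on $W_0$ as $-1$.
\end{proof}

\subsection{The cohomology of $X$}

Fix an imaginary quadratic field $E$ in which $p$ does not split, and let
$\chi\colon G\to\{\pm1\}\subset\Z$ be its character. Then $\chi\in M$. Since
$\chi$ is nontrivial on $D$, (\ref{ST}) shows that $\chi\in X$. The submodule
$\Z\chi$ of $X$ corresponds to a quotient $T^E$ of $T$, isomorphic to the
torus of elements of norm one in $E$.

\begin{proposition}\label{coh}
\leavevmode
\begin{enumerate}
\item[(a)] For every finite $l$, $H^2(\Gamma_l,X)=H^2(\Gamma_l,M)=0$.
\item[(b)] The map $H^1(\Gamma,\Z\chi)\to H^1(\Gamma,X)$ is surjective.
\item[(c)] $H^2(\Gamma,X)\cong H^2(\Gamma,M)\cong\Hom(H,\Q/\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A profinite group has no higher cohomology with values in a $\Q$-vector
space. By Lemma \ref{div}, the inclusion $X\to M$ therefore induces
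isomorphisms on $H^2(\Gamma_l,-)$, $H^1(\Gamma,-)$, and $H^2(\Gamma,-)$. So
it suffices to consider $M$.

(a) The projection from $G$ to
$B=(\Gamma_l\times\langle\iota\rangle)\backslash G$ has a continuous section
(Serre 1997, I, 1.2). Using it, we identify $M$ with the module of locally
constant functions $\Gamma_l\times B\to\Z$. This is induced from the trivial
subgroup of $\Gamma_l$, and so has no higher cohomology.

(b) For an abelian group $A$, let $A^-$ denote $A$ with $H$ acting trivially
and $\iota$ acting as $-1$. By its definition, $M$ is the $\Gamma$-module
induced from the $\Gamma^+$-module $\Z^-$. Thus restriction followed by
$f\mapsto f(1)$ gives isomorphisms (Shapiro's lemma)
\[
H^r(\Gamma,M)\cong H^r(\Gamma^+,\Z^-).
\]
A $1$-cocycle $\Gamma^+\to\Z^-$ vanishes on $H$, since $H$ is compact and
$\Z$ is torsion-free. It is therefore a multiple of
$\sigma\mapsto(1-\chi(\sigma))/2$. The same formula defines a cocycle on
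$\Gamma$ with values in $\Z\chi$, which proves (b).

(c) We have $H^2(\Gamma^+,\Z^-)\cong H^1(\Gamma^+,(\Q/\Z)^-)$, and we show
that restriction
\[
H^1(\Gamma^+,(\Q/\Z)^-)\to\Hom(H,\Q/\Z)
\]
is bijective. A cocycle that vanishes on $H$ is determined by its value $a$
at $\iota$, and is the coboundary of any $b$ with $-2b=a$. This proves
injectivity.

The conjugates $c$ of $\iota$ in $\Gamma$ have common fixed field $\Qtr$, so
they generate $\Gamma^+$ topologically. None lies in $H$. Hence $H$ is
topologically generated by the products $cc'=(\iota c)^{-1}(\iota c')$, and
so by the elements $\iota c$. Conjugation by $\iota$ inverts each $\iota c$.
It follows that every character $\phi$ of $H$ satisfies
$\phi(\iota h\iota)=-\phi(h)$. Therefore $h\iota^j\mapsto\phi(h)$ is a
cocycle on $\Gamma^+$ extending $\phi$.
\end{proof}

\begin{proposition}\label{classgroups}
There are canonical isomorphisms
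\[
H^2(\Gamma,X)^*\cong H^{\mathrm{ab}}\cong\varprojlim_{K\in\cF}C(K).
\]
\end{proposition}

\begin{proof}
The first is dual to (\ref{coh}c). For the second, note that
\[
\Hom(H,\Q/\Z)=\varinjlim_{K\in\cF}\Hom(\Gamma_K,\Q/\Z).
\]
Class field theory identifies $C(K)^*$ with the group of unramified
characters of $\Gamma_K$, and the dual of the norm map with restriction. So
it suffices to show that every character $\phi$ of $\Gamma_K$ becomes
unramified on $\Gamma_{K'}$ for some $K'\supset K$ in $\cF$.

Let $L\supset K$ be finite and Galois over $\Q$, with $\phi$ trivial on
$\Gamma_L$. For finite $l$ we have $\Gamma_l\cap H=1$ (\ref{krasner}). By
compactness, there is a $K'\supset K$ in $\cF$ such that
$\Gamma_l\cap\Gamma_{K'}\subset\Gamma_L$ for each of the finitely many finite
primes $l$ ramified in $L$. The subgroups $\Gamma_{K'}$ and $\Gamma_L$ are
normal, so the same holds for all conjugates of these $\Gamma_l$. As $K'$ has
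no real primes, $LK'/K'$ is everywhere unramified.
\end{proof}

\begin{remark}
The group $H$ is known to be free profinite of countably infinite rank (see
Jarden 2011, Example 5.10.7). Hence $\varprojlim C(K)$ is isomorphic to
$\hat\Z^{\mathbb{N}}$. We shall not need this.
\end{remark}

\paragraph{Notes.}
Lemmas \ref{krasner} and \ref{div} are known. The first appears in Milne
2003, 1.9. The injectivity of $\rho$ is recalled in \S3 there, and the
divisibility of $W_0$ is used in 3.12 there to compute $P(\Q)$.

\section{The fundamental classes}

\subsection{The local classes}

Let $\mathsf{R}_p$ be the category of $F$-isocrystals over $\mathbb{F}$. Its
fundamental group is the protorus $\mathbb{G}$ with character group $\Q$. Let
$x_p\colon\mathbb{G}\to P_{\Q_p}$ correspond to $\pi\mapsto s_\pi(1)$.

Let $\mathsf{R}_\infty$ be the category of finite-dimensional $\Z$-graded
complex vector spaces equipped with a semilinear $F$ that preserves the
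gradation and has square $(-1)^m$ in degree $m$. Its fundamental group is
$\mathbb{G}_m$. Let $x_\infty\colon\mathbb{G}_m\to P_\R$ correspond to the
weight.

The Betti fibre functor $\omega_B$ identifies CM-motives with representations
of $S$, and becomes the forgetful functor. For $l=p,\infty$, the crystalline
and real realizations are exact $\Q_l$-linear tensor functors
\[
\xi_l\colon\Rep(S_{\Q_l})\to\mathsf{R}_l
\]
inducing $\rho\circ x_l$ on fundamental groups. In other words, the slopes of
$\xi_pV$ are the averages over $D$ of the characters of $V$, and $\xi_\infty
V$ is graded by weight. We shall use nothing else about these functors:
\emph{what follows holds for any $\xi_p$ and $\xi_\infty$ with these
properties.}

If $V$ is a representation of $T_{\Q_l}$, then $\xi_lV$ is a direct sum of
copies of the unit object $\mathbf{1}$. Therefore
$\omega_l(V)=\Hom(\mathbf{1},\xi_lV)$ is a $\Q_l$-valued fibre functor on
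$\Rep(T_{\Q_l})$, and
\[
Y_l=\underline{\Hom}^\otimes(\omega_B,\omega_l)
\]
is a $T$-torsor over $\Q_l$. Let $Y$ be the ad\`elic torsor that is trivial
over $\A_f^p$ and equals $Y_p$ over $\Q_p$ and $Y_\infty$ over $\R$. Its
class is Milne's ad\`elic fundamental class.

\begin{lemma}\label{obs}
We have $o(Y)=0$.
\end{lemma}

\begin{proof}
Let $Y^E$ be the $T^E$-torsor obtained from $Y$. By functoriality, $o(Y^E)$
is the composite of $o(Y)$ with $H^1(\Gamma,\Z\chi)\to H^1(\Gamma,X)$, and
this map is surjective (\ref{coh}b). So it suffices to find a rational
structure on $Y^E$.

We first show that $Y^E$ is nontrivial at $p$ and at $\infty$. Let $V$ be the
two-dimensional representation of $S$ over $\Q$ with characters
$(1\pm\chi)/2$. The algebra $V\otimes V^\vee$ has characters $0$ and
$\pm\chi$, and so lies in $\Rep(T^E)$. The functor $\omega_B$ sends it to
$M_2(\Q)$, and $\omega_l$ sends it to $\End(\xi_lV)$. Now $\xi_pV$ has rank
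$2$ and slope $1/2$, so it is simple, because an isocrystal of rank one has
integral slope. Similarly $\xi_\infty V$ has rank $2$ and $F^2=-1$, so it is
simple, because a semilinear map of a complex line has nonnegative square. In
both cases $\End(\xi_lV)$ is a division algebra. Therefore $\omega_l$ and
$\omega_B\otimes\Q_l$ are not isomorphic on $\Rep(T^E_{\Q_l})$, as required.

The $T^E$-torsors over a field $k\supset\Q$ are the conics $\Nm(z)=a$, and
they are classified by the image of $a$ in
$k^\times/\Nm(E\otimes k)^\times$. For $k=\Q_p$ or $\R$ this group has order
two, so $Y^E$ is the unique nontrivial torsor at each of these primes. Write
$E=\Q[\sqrt d]$. As $d$ is not a square in $\Q_p$ or $\R$, and
$\{p,\infty\}$ has even cardinality, there is an $a\in\Q^\times$ whose
Hilbert symbol $(a,d)_l$ is $-1$ exactly for $l=p,\infty$ (Serre 1973, III,
Theorem 4). The conic $\Nm(z)=a$ is nontrivial at $p$ and $\infty$. It has a
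point over every other $\Q_l$, and an integral point for almost all $l$ by
Hensel's lemma. It is therefore isomorphic to $Y^E$ over $\A$.
\end{proof}

\subsection{The global classes}

For $K\in\cF$, let $T^K$ be the quotient of $T$ with character group
$X^{\Gamma_K}$. In Milne's notation, it is $S^K/P^K$.

\begin{theorem}\label{fund}
The isomorphism classes of $T$-torsors $Z$ over $\Q$ with $Z_\A\approx Y$
form a principal homogeneous space for $\varprojlim_{\cF}C(K)$. In
particular, such torsors exist. For every $K\in\cF$, they all give the same
class of $T^K$-torsors.
\end{theorem}

\begin{proof}
By (\ref{coh}a) and (\ref{obs}), Corollary \ref{class} applies, and
Proposition \ref{classgroups} identifies the group.

For the last statement, note that two such torsors differ by a $T$-torsor
$Z_0$ with an ad\`elic point. Let $U$ be the protorus with character group
$M$. Corollary \ref{class} applies also to $U$, and
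$H^2(\Gamma,M)^*\to H^2(\Gamma,X)^*$ is bijective (\ref{coh}c). Hence $Z_0$
comes from a $U$-torsor with an ad\`elic point. The map $U\to T^K$ factors
through the torus $U^K$ with character group $M^{\Gamma_K}$. This is the
restriction of scalars of the norm-one torus of $K$ over its largest real
subfield. By the Hasse norm theorem, a $U^K$-torsor with an ad\`elic point is
trivial. Thus $Z_0$ gives the trivial $T^K$-torsor.
\end{proof}

\paragraph{Notes.}
Theorem \ref{fund} is Theorem 4.3 of Milne 2003, stated in terms of torsors.
The representation $V$ in Lemma \ref{obs} is that of an elliptic curve with
complex multiplication by $E$. The lemma reflects Deuring's theorem that the
endomorphism algebra of its supersingular reduction is ramified exactly at
$p$ and $\infty$.

\section{The morphism of gerbes}

\subsection{Gerbes and torsors}

Let $k$ be a field containing $\Q$, and $A$ a commutative affine group scheme
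over $k$. An \emph{$A$-gerbe} is a gerbe over $k$ whose automorphism sheaves
are compatibly identified with $A$. For a homomorphism $x\colon A\to A'$, an
\emph{$x$-morphism} from an $A$-gerbe to an $A'$-gerbe is a morphism inducing
$x$ on automorphism sheaves. Every $\mathrm{id}_A$-morphism is an
equivalence.

A \emph{$(P,S)$-gerbe} is a $P$-gerbe $\mathsf{P}$ together with a
$\rho$-morphism $\mu\colon\mathsf{P}\to\Tors(S)$. Two of them are
\emph{equivalent} if there is an $\mathrm{id}_P$-morphism
$\lambda\colon\mathsf{P}\to\mathsf{P}'$ with $\mu'\circ\lambda\approx\mu$.

Let $q\colon S\to T$ be the quotient map. For a $T$-torsor $Z$ over $k$, let
$\mathsf{K}(Z)$ be the stack whose objects over an affine $k$-scheme $N$ are
the pairs $(Q,a)$, where $Q$ is an $S$-torsor over $N$ and
$a\colon q_*Q\to Z_N$ is an isomorphism. Since $q$ is faithfully flat with
kernel $P$, this is a $P$-gerbe. The functor $\mu_Z\colon(Q,a)\mapsto Q$
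makes it a $(P,S)$-gerbe. By the \emph{constant functor $Z$} on a gerbe, we
mean the morphism to $\Tors(T)$ that sends each object over $N$ to $Z_N$ and
each arrow between such objects to the identity.

\begin{lemma}\label{dict}
Let $x\colon A\to P_k$ be a homomorphism, $\mathsf{G}$ an $A$-gerbe, and
$\nu\colon\mathsf{G}\to\Tors(S)$ a $(\rho\circ x)$-morphism.
\begin{enumerate}
\item[(a)] There is a $T$-torsor $Z(\nu)$ over $k$, unique up to isomorphism,
such that $q_*\circ\nu$ is isomorphic to the constant functor $Z(\nu)$.
\item[(b)] There is an $x$-morphism $\lambda\colon\mathsf{G}\to\mathsf{K}(Z)$
with $\mu_Z\circ\lambda\approx\nu$ if and only if $Z\approx Z(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $q\circ\rho$ is trivial, $q_*\circ\nu$ sends every automorphism to the
identity. Hence, for objects $g,g'$ over $N$, all local isomorphisms
$g\to g'$ induce the same map $q_*\nu(g)\to q_*\nu(g')$. These maps glue to a
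canonical isomorphism over $N$, compatible with composition and pullback.
Choose an object $g$ over a covering $N$ of $\Spec k$. The canonical
isomorphism for its two pullbacks to $N\times N$ is a descent datum on
$q_*\nu(g)$, and so defines a torsor $Z(\nu)$ over $k$. The canonical
isomorphisms then identify $q_*\circ\nu$ with the constant functor $Z(\nu)$.
In the same way, an isomorphism between two constant functors descends to an
isomorphism of the torsors, which gives uniqueness.

(b) By the definition of $\mathsf{K}(Z)$, lifting $\nu$ through $\mu_Z$
amounts to giving an isomorphism from $q_*\circ\nu$ to the constant functor
$Z$. Any lift is an $x$-morphism because $\rho$ is injective.
\end{proof}

\subsection{The classification}

For $l=p,\infty$, let $\mathsf{R}_l^\vee$ be the gerbe of fibre functors on
$\mathsf{R}_l$. The functor $\xi_l$ defines a $(\rho\circ x_l)$-morphism
\[
\xi_l^\vee\colon\mathsf{R}_l^\vee\to\Tors(S_{\Q_l}),\qquad
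\omega\mapsto\underline{\Hom}^\otimes(\omega_B,\omega\circ\xi_l).
\]

\begin{plain}\label{adm}
Call a $(P,S)$-gerbe $(\mathsf{P},\mu)$ over $\Q$ \emph{admissible} if it can
be supplied with the following data (Milne 2003, 7.1):
\begin{enumerate}
\item[(a)] an object $w^p$ of $\mathsf{P}$ over $\A_f^p$ for which the
$S$-torsor $\mu(w^p)$ is trivial;
\item[(b)] for $l=p$ and $l=\infty$, an $x_l$-morphism
$w_l\colon\mathsf{R}_l^\vee\to\mathsf{P}_{\Q_l}$ with
$\mu\circ w_l\approx\xi_l^\vee$.
\end{enumerate}
Here $\mathsf{P}_{\Q_l}$ is the restriction of $\mathsf{P}$ to
$\Q_l$-schemes. Admissibility depends only on the equivalence class.
\end{plain}

\begin{theorem}[Milne]\label{main}
Admissible $(P,S)$-gerbes exist, and their equivalence classes form a
principal homogeneous space for $\varprojlim C(K)$, where $K$ runs over the
CM-subfields of $\Qal$ of finite degree over $\Q$.
\end{theorem}

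\begin{proof}
Apply Lemma \ref{dict} with $k=\Q$ and $x=\mathrm{id}_P$. It shows that a
$(P,S)$-gerbe $(\mathsf{P},\mu)$ is equivalent to $(\mathsf{K}(Z),\mu_Z)$ for
exactly one isomorphism class of $T$-torsors $Z$. It remains to determine
when $\mathsf{K}(Z)$ is admissible.

An object $(Q,a)$ over $\A_f^p$ with $Q$ trivial exists if and only if $Z$ is
trivial over $\A_f^p$. For $l=p,\infty$ and any fibre functor $\omega$ on
$\mathsf{R}_l$, the restriction of $\omega\circ\xi_l$ to $\Rep(T_{\Q_l})$ is
canonically obtained from $\omega_l$ by extension of scalars. Hence
$Z(\xi_l^\vee)\approx Y_l$. By (\ref{dict}b) over $\Q_l$, a morphism $w_l$ as
in (\ref{adm}b) exists if and only if $Z_{\Q_l}\approx Y_l$.

Thus $\mathsf{K}(Z)$ is admissible if and only if $Z_\A\approx Y$, and the
theorem follows from Theorem \ref{fund}.
\end{proof}

\paragraph{Notes.}
The correspondence between $(P,S)$-gerbes and $T$-torsors comes from Giraud
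1971, IV, 2.5, and Debremaeker 1977. Its application to this problem is
Milne's (2003, \S\S5, 7).

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}

\item Debremaeker, R. 1977. Non abelian cohomology. Bull. Soc. Math. Belg.
29, 57--72.

\item Giraud, J. 1971. Cohomologie non ab\'elienne. Springer.

\item Iakovenko, S. 2022. Representations of the Kottwitz gerbes.
arXiv:2205.06510.

\item Jarden, M. 2011. Algebraic Patching. Springer.

\item Kottwitz, R. 2014. $B(G)$ for all local and global fields.
arXiv:1401.5728.

\item Kottwitz, R., and Shelstad, D. 1999. Foundations of twisted endoscopy.
Ast\'erisque 255.

\item Langlands, R.~P., and Rapoport, M. 1987. Shimuravariet\"aten und
Gerben. J. Reine Angew. Math. 378, 113--220.

\item Milne, J.~S. 2003. Gerbes and abelian motives. arXiv:math/0301304.
(Our references follow the numbering of v1.)

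\item Milne, J.~S. 2006. Arithmetic Duality Theorems, second edition.
BookSurge.

\item Milne, J.~S. 2009. Points on Shimura varieties over finite fields: the
conjecture of Langlands and Rapoport. arXiv:0707.3173.

\item OpenAI. 2026. The rational Hodge conjecture for CM abelian varieties.
Preprint, github.com/openai/math.

\item Platonov, V., and Rapinchuk, A. 1994. Algebraic Groups and Number
Theory. Academic Press.

\item Serre, J.-P. 1973. A Course in Arithmetic. Springer.

\item Serre, J.-P. 1997. Galois Cohomology. Springer.

\item Tate, J. 1967. Global class field theory. In Algebraic Number Theory
(J.~W.~S. Cassels and A. Fr\"ohlich, eds.), 162--203. Academic Press.

\item Wintenberger, J.-P. 1991. Torseur entre cohomologie \'etale $p$-adique
et cohomologie cristalline; le cas ab\'elien. Duke Math. J. 62, 511--526.

\end{list}

\end{document}
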